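\documentclass[aps,pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newcommand{\km}{\langle k\rangle}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}[1]{\smallskip\noindent\textit{#1.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Hysteresis at every damping in the second-order Kuramoto model with assortative mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we treat rigorously the second-order Kuramoto model with frequencies linear in the degrees, on scale-free networks with arbitrary degree-degree correlations. Simulations have found hysteresis in some assortative networks and suggested that it disappears in others. We prove, without any mean-field approximation, that it never disappears in large networks with a spectral gap. Whatever the assortativity and the damping, the locked state survives down to a coupling $O(\ln^2N)$, whereas the forward continuation fails to lock up to a coupling that grows as a power of the size $N$. In between, the degree-weighted order parameter is strictly smaller on the forward branch, and the two branches can merge only by a jump. We also prove that weak damping opens a gap of order one in the usual order parameter, and that damping cannot compensate the effect of assortativity on the backward locking threshold.
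\end{abstract}

\maketitle

\section{Introduction}

Power grids and arrays of Josephson junctions are networks of rotors with inertia, and their synchronization is commonly described by the second-order Kuramoto model~\cite{review}. The hallmark of this model is hysteresis. Tanaka \textit{et al.}~\cite{tanaka} traced it to the bistability of a driven pendulum, and their self-consistent theory has since been tested and refined~\cite{olmi,gao,jain}. Barr\'e and M\'etivier~\cite{barre} showed, by an unstable manifold expansion for globally coupled oscillators, that even a very small inertia can change the order of the transition.

Hysteresis can also originate in the network. G\'omez-Garde\~nes \textit{et al.}~\cite{gardenes} found it in the first-order model on scale-free networks when frequencies equal degrees. Zou \textit{et al.}~\cite{zou} related it to basins of attraction in star graphs, where the forward critical coupling grows with the degree of the hub, and Li \textit{et al.}~\cite{li} observed that assortative mixing removes it. With inertia, Ji \textit{et al.}~\cite{ji} showed by mean-field theory and simulations that the degree classes of an uncorrelated network lock one after another.

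The work closest to ours is that of Peron \textit{et al.}~\cite{peron}, who combined inertia with degree-degree correlations. Simulating networks of $10^3$ nodes with assortativity in $[-0.3,0.3]$ and damping in $[0.2,1]$, they found discontinuous transitions for both signs of the assortativity, and found that a change of damping can offset a change of mixing. The hysteresis seemed to vanish in some of their networks, and they left the nature of the transition open.

The analytical results obtained since then concern other settings. They include the stability of incoherence in the continuum limit~\cite{chiba}, clusters on random graphs~\cite{medvedev}, rotating states of identical oscillators in globally coupled populations~\cite{belykh,munyayev}, and sufficient conditions for locking~\cite{choi,cho}. On sparse networks, a node that rotates against a synchronized cluster has been described by decoupling and linear response approximations~\cite{menck,niehues}. To our knowledge, there is no proof that the forward and backward branches differ on a general scale-free network, correlated or not.

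In this paper we give such a proof for the model of Ref.~\cite{peron}. It covers every damping and every wiring of a large scale-free network with a spectral gap. It rests on two new estimates. The first shows that a hub keeps rotating forever, whatever the rest of the network does, if its degree is large compared with the mean degree of its neighbors. The second shows that the locked state has a larger time-averaged order parameter than every solution that does not converge to it. We then determine in which sense damping can, and cannot, compensate for assortativity.

\section{Damped oscillators in correlated networks}

We consider a connected simple network with $N$ nodes, $M$ links, adjacency matrix $A_{ij}$ and degrees $k_i$ that are not all equal. The fraction of nodes of degree $k$ is $P(k)$. Writing $\theta_{ij}=\theta_i-\theta_j$, the model is
\begin{equation}
\ddot\theta_i=-\alpha\dot\theta_i+\Omega_i-\lambda\sum_jA_{ij}\sin\theta_{ij},
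\label{model}
\end{equation}
with damping $\alpha>0$, coupling $\lambda$ and $\Omega_i=k_i-\km$. We set $b=\max\{1,\km/k_{\min}-1\}$ and $\pi_i=k_i/2M$, so that
\begin{equation}
|\Omega_i|\le bk_i,\quad \km\le2bk_{\min},\quad 1/N\le2b\pi_i.
\label{b}
\end{equation}
Coherence is measured by the usual order parameter and by its degree-weighted version~\cite{ichinomiya},
\begin{equation}
r=\Big|\frac1N\sum_je^{\mathrm i\theta_j}\Big|,\qquad R=\Big|\sum_j\pi_je^{\mathrm i\theta_j}\Big|.
\end{equation}

A \textit{forward continuation to} $\lambda$ starts from the uncoupled steady state $\dot\theta_i=\Omega_i/\alpha$, with arbitrary phases. The coupling, whose current value we call $\ell$, is raised from $0$ to $\lambda$ in finitely many steps and is then kept fixed. The step sizes and waiting times are arbitrary. Since $|\ddot\theta_i+\alpha\dot\theta_i|\le(b+\lambda)k_i$, at all times
\begin{equation}
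\alpha|\dot\theta_i|\le(b+\lambda)k_i\quad\text{for all }i.
\label{speed}
\end{equation}
We denote by $\lambda^{\rm I}$ the infimum of the $\lambda$ for which some forward continuation locks, i.e., $\dot\theta_{ij}\to0$ for all $i,j$.

The \textit{backward branch} is the stable equilibrium $\theta^*(\lambda)$ that tends to the in-phase state as $\lambda\to\infty$ (Lemma~1). It is the state followed when the coupling is lowered adiabatically from synchrony. Its order parameters are $r_*$ and $R_*$, and $\lambda^{\rm D}$ is the coupling at which it ceases to exist as a linearly stable state. Thus $\lambda^{\rm I}$ and $\lambda^{\rm D}$ are thresholds for complete locking. The gap between this branch and another solution is
\begin{equation}
\Delta(\lambda)=R_*^2-\limsup_{t\to\infty}\frac1t\int_0^tR^2\,dt'.
\end{equation}

We call a family of networks scale-free with exponent $\gamma>2$ if the $n$th largest degree obeys
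\begin{equation}
c_1(N/n)^a\le k_{(n)}\le c_2(N/n)^a,\qquad a=\frac1{\gamma-1},
\label{sf}
\end{equation}
for $1\le n\le N$. Then $\km\le c_2/(1-a)$, so $b$ is bounded. The assortativity coefficient $\mathcal A$~\cite{newman} is given by
\begin{equation}
\frac1M\sum_{\rm links}(k_i-k_j)^2=2V_e(1-\mathcal A),
\label{assort}
\end{equation}
where $V_e$ is the variance of the degree at the end of a random link. A finer measure of mixing is
\begin{equation}
\kappa_i=\frac1{k_i}\sum_jA_{ij}\min\{k_i,k_j\}.
\end{equation}
Its average $\kappa(k)$ over the nodes of degree $k$ is at most the usual nearest-neighbor degree $k_{nn}(k)$~\cite{pastor}. We call the mixing \textit{sublinear} if
\begin{equation}
\kappa(k)\le c_3k^\mu,\qquad0\le\mu<1.
\label{sub}
\end{equation}
This includes assortative networks with $k_{nn}\propto k^\mu$. It also includes uncorrelated networks, where $\kappa(k)$ is of order $k^{3-\gamma}$, $\ln k$ or $1$ for $\gamma<3$, $\gamma=3$ or $\gamma>3$.

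Finally, we need to exclude bottlenecks. Let $T_{ij}=A_{ij}/k_i$, which is self-adjoint for the weights $\pi_i$, and let $\sigma\le2$ be the smallest nonzero eigenvalue of $I-T$. Let $G$ be the inverse of $I-T$ on \textit{centered} vectors, those with $\sum_i\pi_if_i=0$, and let $\tau$ be its operator norm for $\|f\|_\infty=\max_i|f_i|$. Then
\begin{equation}
\frac12\le\frac1\sigma\le\tau\le\frac{1+\frac12\ln2M}{\sigma}.
\label{tau}
\end{equation}
The lower bound follows by applying $G$ to an eigenvector. The upper bound follows from $G=\int_0^\infty e^{-t(I-T)}dt$, because the integrand has norm at most $\min\{1,\sqrt{2M}e^{-\sigma t}\}$ on centered vectors. For $\|f\|_1=\sum_i\pi_i|f_i|$, pairing $Gf$ with its sign vector minus the mean of that vector, and using self-adjointness, gives
\begin{equation}
\|Gf\|_1\le2\tau\|f\|_1.
\label{dual}
\end{equation}

The spectral gap $\sigma$ stays bounded away from zero, with high probability, in preferential attachment networks with at least two links per new node~\cite{mihail}. Such a gap is compatible with strong mixing of either sign. Indeed, suppose that a spanning subgraph with gap $\sigma'$ contains a fraction at least $p$ of the links of each node. Comparing Rayleigh quotients gives $\sigma\ge p\sigma'$, however the other links are rewired.

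\section{Analytical Results}

In this section we state the main result and prove it through four lemmas. Let
\begin{equation}
\lambda_*=500\,b^2\tau^2,\qquad Q=\max_{\mathcal C}k_{\mathcal C}\sqrt{|\mathcal C|}.
\end{equation}
Here $\mathcal C$ runs over the connected components, single nodes included, that remain when only the links between nodes of equal degree are kept, and $k_{\mathcal C}$ is that degree. Note that $Q^2\le N\langle k^2\rangle$.

\stmt{Theorem} \textit{Let $\alpha>0$ be arbitrary.}

\textit{(i) Consider scale-free networks with $\sigma\ge\sigma_0>0$ and any degree-degree correlations. For large $N$,}
\begin{align}
\lambda^{\rm D}&\le\lambda_*\le C\ln^2N,\label{back}\\
\lambda^{\rm I}&\ge\lambda_\dagger=c\min\{N^{a^2/2},\,N^a/\alpha^2\}.\label{forw}
\end{align}
\textit{Every forward continuation to $\lambda\in[\lambda_*,\lambda_\dagger]$ has $\Delta(\lambda)>0$. At larger couplings $\Delta$ can reach zero only by a jump.}

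\textit{(ii) In a scale-free network with sublinear mixing, let $\lambda\ge\lambda_*$ and}
\begin{equation}
K=\max\big\{2\km,\,64\alpha^2\lambda,\,(80c_3\lambda^2)^{1/(1-\mu)}\big\}.
\label{K}
\end{equation}
\textit{If $K\le c_1N^a$, every forward continuation to $\lambda$ has}
\begin{equation}
\Delta(\lambda)\ge cK^{2-\gamma}.
\label{gapK}
\end{equation}

\textit{(iii) In any network, if $\lambda_*\le\lambda\le1/(13\alpha Q)$, then $r_*^2\ge1-8(b\tau/\lambda)^2$, while every forward continuation has}
\begin{equation}
\limsup_{t\to\infty}\frac1t\int_0^tr^2dt'\le\sum_kP(k)^2+7\alpha\lambda Q.
\label{weak}
\end{equation}

\textit{(iv) In any network, the backward branch and $\lambda^{\rm D}$ are independent of $\alpha$, and}
\begin{equation}
\lambda^{\rm D}\ge\frac{\langle k^2\rangle-\km^2}{\km}\sqrt{\frac2{V_e(1-\mathcal A)}}.
\label{lowerD}
\end{equation}
\textit{The positive constants $c$ and $C$ depend only on $\gamma$, $c_1$, $c_2$ and, for $C$, on $\sigma_0$.}

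\medskip
We begin with the backward branch. The fixed point method~\cite{jadbabaie} and the fact that inertia does not affect local stability~\cite{dorfler} are standard. We give the argument because we need its estimate in the maximum norm. For $\lambda\ge\lambda_*$ put $\varepsilon=2b\tau/\lambda$. By Eq.~\eqref{tau},
\begin{equation}
b\tau\varepsilon\le\tfrac1{250},\quad\varepsilon\le\tfrac1{125},\quad\tau\varepsilon^2<10^{-4},\quad\lambda\ge125b.
\label{small}
\end{equation}

\stmt{Lemma 1} \textit{For $\lambda\ge\lambda_*$, Eq.~\eqref{model} has an equilibrium $\theta^*(\lambda)$, continuous in $\lambda$, with $\|\theta^*\|_\infty\le\varepsilon$. For every $\alpha>0$ it is exponentially stable up to a common rotation.}

\pf{Proof} The centered equilibria are the fixed points of $\theta\mapsto Gf(\theta)$, where
\[
f_i(\theta)=\frac{\Omega_i}{\lambda k_i}+\sum_jT_{ij}(\theta_{ij}-\sin\theta_{ij}).
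\]
The vector $f$ is centered because $\sum_i\Omega_i=0$ and $\pi_iT_{ij}$ is symmetric. On the ball $\|\theta\|_\infty\le\varepsilon$ we have $\|Gf\|_\infty\le\varepsilon/2+4\tau\varepsilon^3/3<\varepsilon$, and the Lipschitz constant is at most $4\tau\varepsilon^2<1$. So there is a unique fixed point. It is continuous in $\lambda$, since the contraction is uniform on the ball that corresponds to $\lambda_*$.

At any equilibrium, the linearized equations decouple in the eigenbasis of the Laplacian with weights $A_{ij}\cos\theta^*_{ij}$. An eigenvalue $\nu$ gives the exponents $z$ with
\begin{equation}
z^2+\alpha z+\lambda\nu=0.
\label{char}
\end{equation}
Both have negative real part if and only if $\nu>0$. Here the weights of all links are positive, so $\nu>0$ except for the common rotation. \done

Next, we turn to the forward branch. Energy balance is the classical tool for the running solution of a single pendulum~\cite{levi}. The difficulty in a network is that the neighbors of a hub move in an unknown way. We choose an energy into which the slower neighbors enter only through their speeds, which Eq.~\eqref{speed} controls. Let $\mathcal H(\lambda)$ be the set of nodes with $\Omega_i>0$ and
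\begin{equation}
\Omega_i^2\ge\lambda k_i\max\{16\alpha^2,\,5(b+\lambda)\kappa_i\}.
\label{hub}
\end{equation}

\stmt{Lemma 2} \textit{Along every forward continuation to $\lambda$, each $i\in\mathcal H(\lambda)$ satisfies $\frac12\Omega_i\le\alpha\dot\theta_i\le\frac32\Omega_i$ at all times.}

\pf{Proof} Put $v=\dot\theta_i$, $w=\Omega_i/\alpha$, $J=\{j:k_j\le k_i\}$ and
\[
E_\pm=\tfrac12v^2+\ell\sum_{j\in J}A_{ij}(\pm1-\cos\theta_{ij}).
\]
By Eq.~\eqref{hub}, $2\lambda k_i\le w^2/8$, so
\begin{equation}
0\le\pm\big(E_\pm-\tfrac12v^2\big)\le w^2/8.
\label{Ev}
\end{equation}
A step in $\ell$ cannot lower $E_+$ or raise $E_-$. Between steps, Eq.~\eqref{model} gives $\dot E_\pm=\alpha v(w-v)+\xi$, with
\[
\xi=-\ell\sum_{j\in J}A_{ij}\dot\theta_j\sin\theta_{ij}-\ell\sum_{j\notin J}A_{ij}\dot\theta_i\sin\theta_{ij}.
\]
Each link contributes the velocity of its end of lower degree. Hence Eqs.~\eqref{speed} and~\eqref{hub} give
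\[
|\xi|\le\lambda(b+\lambda)k_i\kappa_i/\alpha\le\alpha w^2/5.
\]

Initially $v=w$ and $E_\pm=w^2/2$. As long as $E_+\ge w^2/4$, Eq.~\eqref{Ev} gives $v^2\ge w^2/4$, so $v\ge w/2$ by continuity. If $E_+=w^2/4$, then $w/2\le v\le w/\sqrt2$ and
\[
\dot E_+\ge\alpha w^2\big(\tfrac1{\sqrt2}-\tfrac12-\tfrac15\big)>0.
\]
Therefore $E_+$ never falls below $w^2/4$, and $v\ge w/2$ forever. If $E_-=w^2$, then $v\ge\sqrt2\,w$ and $\dot E_-\le\alpha w^2(\sqrt2-2+\frac15)<0$. Therefore $E_-\le w^2$ forever, and Eq.~\eqref{Ev} gives $v\le3w/2$. \done

Rotating hubs do not obviously lower the order parameter, because the other nodes no longer carry their torque and might align better. The next lemma shows that this gain is always smaller than the loss.

Consider a solution at fixed $\lambda\ge\lambda_*$ that obeys Eq.~\eqref{speed}, and put $\phi=\theta-\theta^*$. An overbar denotes the limit of time averages over $[0,t_n]$. We choose $t_n\to\infty$ so that $\overline{R^2}=R_*^2-\Delta$ and so that the finitely many bounded averages used below converge. Define
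\begin{gather*}
d_{il}=\overline{1-\cos\phi_{il}},\qquad s_{il}=\overline{\sin\phi_{il}},\qquad\omega_i=\overline{\dot\theta_i},\\
d_i=\sum_l\pi_ld_{il},\quad g_i=\sum_l\pi_ls_{il},\quad D=\sum_i\pi_id_i.
\end{gather*}

\stmt{Lemma 3} \textit{(a) Every such solution has $\Delta\ge D/2$.}

\textit{(b) Every forward continuation to $\lambda\ge\lambda_*$ has}
\begin{equation}
\Delta(\lambda)\ge\frac1{56b}\sum_{i\in\mathcal H(\lambda)}\pi_i.
\label{gapH}
\end{equation}

\textit{(c) Given the network, $\alpha$ and $\lambda_1>\lambda_*$, there is $\delta>0$ such that, for $\lambda\in[\lambda_*,\lambda_1]$, every such solution either converges to $\theta^*$ up to a rotation or has $\Delta\ge\delta$.}

\pf{Proof} (a) We use the elementary inequalities
\begin{align*}
|\sin(x-y)-\sin x+\sin y|&\le2-\cos x-\cos y,\\
1-\cos(x-y)&\le2(2-\cos x-\cos y).
\end{align*}
Taking $x=\phi_{im}$, $y=\phi_{lm}$ and averaging over time and over $m$ with weights $\pi_m$, we obtain
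\begin{equation}
\begin{gathered}
s_{il}=g_i-g_l+e_{il},\qquad|e_{il}|\le d_i+d_l,\\
d_{il}\le2(d_i+d_l).
\end{gathered}
\label{cocycle}
\end{equation}
Since $R^2=\sum_{il}\pi_i\pi_l\cos(\theta^*_{il}+\phi_{il})$ and $|\theta^*_{il}|\le2\varepsilon$,
\begin{align}
\Delta&=\sum_{il}\pi_i\pi_l\big(d_{il}\cos\theta^*_{il}+s_{il}\sin\theta^*_{il}\big)\nonumber\\
&\ge(1-2\varepsilon^2)D-4\varepsilon\big(\|g\|_1+D\big).
\label{expand}
\end{align}
It remains to bound $\|g\|_1$ linearly in $D$.

The time average of Eq.~\eqref{model}, minus the equation for $\theta^*$, reads
\begin{equation}
\frac{\alpha\omega_i}{\lambda k_i}=\sum_jT_{ij}\big(d_{ij}\sin\theta^*_{ij}-s_{ij}\cos\theta^*_{ij}\big).
\label{balance}
\end{equation}
Multiplying by $k_i$ and summing shows that $\sum_i\omega_i=0$. Because $\dot\phi_{il}\cos\phi_{il}$ is the derivative of a bounded function,
\begin{equation}
\omega_i-\omega_l=\overline{\dot\phi_{il}(1-\cos\phi_{il})}.
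\label{slip}
\end{equation}
With Eq.~\eqref{speed} and $b\le\lambda$, this gives $\alpha|\omega_i-\omega_l|\le2\lambda(k_i+k_l)d_{il}$. We write $\omega_i=N^{-1}\sum_l(\omega_i-\omega_l)$ and use Eq.~\eqref{b} to find
\begin{equation}
\sum_i\pi_i\frac{\alpha|\omega_i|}{\lambda k_i}\le\frac4N\sum_{il}\pi_id_{il}\le8bD.
\label{omega}
\end{equation}
Inserting Eq.~\eqref{cocycle} into Eq.~\eqref{balance} yields
\begin{align*}
[(I-T)g]_i={}&\sum_jT_{ij}\big[(1-\cos\theta^*_{ij})(g_i-g_j)\\
&-e_{ij}\cos\theta^*_{ij}+d_{ij}\sin\theta^*_{ij}\big]-\frac{\alpha\omega_i}{\lambda k_i}.
\end{align*}
Both marginals of $\pi_iT_{ij}$ equal $\pi$. The four terms on the right therefore have norms $\|\cdot\|_1$ at most $4\varepsilon^2\|g\|_1$, $2D$, $8\varepsilon D$ and $8bD$. The vector $g$ is centered, since $s_{il}=-s_{li}$. Thus Eq.~\eqref{dual} gives
\[
\|g\|_1\le8\tau\varepsilon^2\|g\|_1+22b\tau D,
\]
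and so $\|g\|_1\le23b\tau D$. By Eqs.~\eqref{expand} and~\eqref{small},
\[
\Delta\ge(1-2\varepsilon^2-4\varepsilon-92b\tau\varepsilon)D\ge D/2.
\]

(b) Let $i\in\mathcal H(\lambda)$ and $w=\Omega_i/\alpha$. Since $\Omega_i<k_i$ and $\kappa_i\ge k_{\min}$, Eqs.~\eqref{hub}, \eqref{b} and~\eqref{small} give
\[
\Omega_i\ge5\lambda(b+\lambda)k_{\min}\ge8(b+\lambda)\km.
\]
Every node $l$ with $k_l\le2\km$ thus has $|\dot\theta_l|\le w/4$. By Lemma~2, $w/4\le\dot\phi_{il}\le7w/4$, and Eq.~\eqref{slip} gives $d_{il}\ge1/7$. There are at least $N/2$ such nodes, and by Eq.~\eqref{b} their total weight is at least $1/(4b)$. Hence $d_i\ge1/(28b)$, and (a) gives Eq.~\eqref{gapH}.

(c) The phase differences, taken modulo $2\pi$, and the velocity differences obey a closed system. By Lemma~1, $\theta^*(\lambda)$ is a hyperbolic sink of this system, so its basin is open jointly in the state and in $\lambda$. Suppose that there is a sequence of solutions outside the basin, with couplings in $[\lambda_*,\lambda_1]$ and with $\Delta\to0$. By (a), $D\to0$. We can then choose a time interval of unit length on each solution so that the integral of $\sum_{il}\pi_i\pi_l(1-\cos\phi_{il})$ over it tends to zero. By Eq.~\eqref{speed}, the couplings and the states at the start of these intervals converge along a subsequence. The limiting solution has $\phi_{il}=0$ modulo $2\pi$ during a unit time, so it is the sink. Late members of the subsequence therefore lie in the basin, which is a contradiction. \done

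For weak damping, all degree classes rotate relative to each other, not only the hubs. Links between nodes of equal degree, which assortative mixing favors, are resonant and cannot be averaged out. We keep them in an energy and average only the other links, in the spirit of stability proofs near periodic orbits of Hamiltonian systems~\cite{lochak}. Damping makes the resulting bound valid for all times.

\stmt{Lemma 4} \textit{Let $1\le\lambda\le1/(13\alpha Q)$ and $u_i=\dot\theta_i-\Omega_i/\alpha$. Along every forward continuation to $\lambda$, $|u_i|\le\sqrt{10}\,\lambda Q$ for all nodes and all times.}

\pf{Proof} We work on the maximal initial time interval on which $|u_i|\le1/(4\alpha)$ for all $i$. Since $\sqrt{10}\,\lambda Q<1/(4\alpha)$, proving the bound there also proves that the interval is infinite. On it, $|\dot u_i|\le\frac14+\lambda k_i\le\frac54\lambda k_i$.

Fix a component $\mathcal C$ with degree $k$. For an external link, from $i\in\mathcal C$ to $j\notin\mathcal C$, we have $m=|k_j-k|\ge1$. Therefore
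\[
|\dot\theta_{ij}|\ge\frac m{2\alpha},\qquad|\ddot\theta_{ij}|\le\tfrac54\lambda(2k+m)\le\tfrac{15}4\lambda km.
\]
The ratio $q_{ij}=u_i/\dot\theta_{ij}$ then obeys $|q_{ij}|\le\frac12$ and
\[
|\dot q_{ij}|\le\frac{|\dot u_i|}{|\dot\theta_{ij}|}+\frac{|u_i\ddot\theta_{ij}|}{\dot\theta_{ij}^2}\le\tfrac{25}4\alpha\lambda k.
\]
Define $H=\frac12\sum_{i\in\mathcal C}u_i^2-\ell U$, where
\[
U=\sum_{\rm int}(1+\cos\theta_{ij})+\sum_{\rm ext}(1+q_{ij}\cos\theta_{ij})
\]
is summed over the internal and external links of $\mathcal C$. We have $0\le U\le\frac32k|\mathcal C|$, so a step in $\ell$ cannot raise $H$. Between steps all the sine terms in $\dot H$ cancel, because $\dot\theta_{ij}=u_i-u_j$ on internal links and $q_{ij}\dot\theta_{ij}=u_i$ on external ones. There are at most $k|\mathcal C|$ external links, so
\begin{align*}
\dot H&=-\alpha\sum_{i\in\mathcal C}u_i^2-\ell\sum_{\rm ext}\dot q_{ij}\cos\theta_{ij}\\
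&\le-2\alpha H+7\alpha\lambda^2Q^2.
\end{align*}
Initially $H=0$, so $H\le\frac72\lambda^2Q^2$. It follows that $\sum_{i\in\mathcal C}u_i^2\le7\lambda^2Q^2+3\lambda k|\mathcal C|\le10\lambda^2Q^2$. \done

\pf{Proof of the Theorem} If $k_i\ge2\km$, then $\Omega_i\ge k_i/2$. Such a node belongs to $\mathcal H(\lambda)$ as soon as
\begin{equation}
k_i\ge\lambda\max\{64\alpha^2,\,20(b+\lambda)\kappa_i\}.
\label{hub2}
\end{equation}

(i) Equation~\eqref{back} follows from Lemma~1 and Eq.~\eqref{tau}. Let $i$ be the largest hub, so that $k_i\ge c_1N^a\ge2\km$ for large $N$. Its neighbors are distinct nodes. Even in the most assortative wiring, Eq.~\eqref{sf} therefore gives
\[
\kappa_i\le\frac1{k_i}\sum_{n\le k_i}k_{(n)}\le\frac{c_2}{1-a}\Big(\frac N{k_i}\Big)^a,
\]
and hence $k_i/\kappa_i\ge(1-a)c_1^{1+a}N^{a^2}/c_2$. So Eq.~\eqref{hub2} holds for all $\lambda\le\lambda_\dagger$ if $c$ is small enough. By Lemma~2, $\dot\theta_i\ge\Omega_i/(2\alpha)$ forever. Since $\sum_j\dot\theta_j=0$ at all times, the network does not lock, which proves Eq.~\eqref{forw}. Lemma~3(b) gives $\Delta>0$ on $[\lambda_*,\lambda_\dagger]$. By Lemma~3(c), on each bounded interval of couplings above $\lambda_*$ the gap takes no value in some interval $(0,\delta)$, so it cannot decrease continuously to zero.

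(ii) By Eq.~\eqref{sub} and Markov's inequality, at least half of the nodes of each degree $k$ have $\kappa_i\le2c_3k^\mu$. If $k\ge K$, these nodes satisfy Eq.~\eqref{hub2}, because $b\le\lambda$. Let $n_K=N(c_1/K)^{\gamma-1}$, which lies in $[1,N]$. By Eq.~\eqref{sf}, at least $\lfloor n_K\rfloor\ge n_K/2$ nodes have degree at least $K$. Thus
\[
\sum_{i\in\mathcal H(\lambda)}\pi_i\ge\frac{Kn_K}{4N\km}=\frac{c_1^{\gamma-1}}{4\km}K^{2-\gamma},
\]
and Eq.~\eqref{gapH} gives Eq.~\eqref{gapK}.

(iii) We have $r^2=N^{-2}\sum_{il}\cos\theta_{il}$, so Lemma~1 gives $r_*^2\ge1-2\varepsilon^2$. On the forward branch, the pairs of equal degree contribute at most $\sum_kP(k)^2$. For any other pair, the time average of
\[
\alpha\dot\theta_{il}\cos\theta_{il}=[k_i-k_l+\alpha(u_i-u_l)]\cos\theta_{il}
\]
tends to zero. Since $|k_i-k_l|\ge1$, Lemma~4 bounds every limiting average of $\cos\theta_{il}$ by $2\sqrt{10}\,\alpha\lambda Q<7\alpha\lambda Q$.

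(iv) The equilibria do not depend on $\alpha$, and by Eq.~\eqref{char} neither does their linear stability. Multiplying the equilibrium equation of node $i$ by $k_i$ and summing gives
\begin{align*}
N(\langle k^2\rangle-\km^2)&=\lambda\sum_{\rm links}(k_i-k_j)\sin\theta^*_{ij}\\
&\le\lambda M\sqrt{2V_e(1-\mathcal A)},
\end{align*}
by the Cauchy--Schwarz inequality and Eq.~\eqref{assort}. With $M=N\km/2$, this is Eq.~\eqref{lowerD}. \done

We now compare these bounds with the findings of Ref.~\cite{peron}, where $\gamma=3$. For any fixed damping and any assortativity, part~(i) gives a hysteresis window that extends at least from $C\ln^2N$ to $cN^{1/8}$. A complete absence of hysteresis can therefore occur only at limited size or when the spectral gap closes.

Part~(ii) bounds the height of the loop, and its right-hand side does not contain $N$. The size enters only through the allowed range of couplings. At $\lambda=C\ln^2N$ and fixed $\alpha$, the gap is at least of order $(\ln N)^{-4(\gamma-2)/(1-\mu)}$.

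The logarithms disappear in the degree-based mean-field model, which is Eq.~\eqref{model} with $A_{ij}=k_iP(k_j|k_i)/[NP(k_j)]$, where $P(k'|k)$ is the probability that a link from degree $k$ ends at degree $k'$. The proofs of Lemmas~1--3 and of part~(ii) hold unchanged for such symmetric nonnegative weights. Suppose that a fraction $p>0$ of the links is uncorrelated, i.e., $P(k'|k)\ge pk'P(k')/\km$. Then $T_{ij}\ge p\pi_j$, so $T$ has norm at most $1-p$ on centered vectors and $\tau\le1/p$. For sublinear mixing, every $\alpha$ and every fixed $\lambda\ge500b^2/p^2$, the gap thus stays bounded away from zero as $N\to\infty$.

Parts~(iii) and~(iv) concern the compensation between damping and mixing. The term $\sum_kP(k)^2$ does not depend on the wiring. For the limiting Barab\'asi--Albert distribution with $\km=6$, namely $P(k)=24/[k(k+1)(k+2)]$ for $k\ge3$, it is about $0.223$. With that value and $\lambda_*\le\lambda\le1/(300\alpha Q)$, the time average of $r$ is below $1/2$ on the forward branch, while $r_*>0.999$. More generally, Eq.~\eqref{weak} shows that on any given network the area between the two branches of $r$ grows at least as $1/\alpha$ when $\alpha\to0$. Weak damping thus produces a large loop whatever the assortativity. On the other hand, the backward locking threshold obeys Eq.~\eqref{lowerD}, whose right-hand side increases with $\mathcal A$ at fixed degrees, and no choice of damping can move this threshold.

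\section{Conclusions}

Hysteresis of second-order Kuramoto oscillators in assortative networks was known from simulations in a limited range of parameters~\cite{peron}. Here we have proved it from the equations of motion, for every damping and every mixing pattern of a large scale-free network with a spectral gap. The ratio of the forward to the backward locking threshold diverges with the size, and the two branches cannot merge continuously. The compensation between damping and mixing is only partial. Weak damping creates a large loop at any assortativity, but no fixed damping removes the loop from large networks, and damping has no effect on the locked branch.

Our results have limits. The constants and exponents are not optimized, and the bounds are not meant to reproduce diagrams at $N=10^3$. At arbitrary damping the gap is proved for the degree-weighted order parameter, while for $r$ it is proved at weak damping. The minimal jump $\delta$ depends on the network and may vanish as $N\to\infty$. Finally, the theorem concerns the transition to complete locking. The order of the first onset of coherence in a sparse correlated network, at fixed damping and infinite size, remains open, as does the extension to Lorentzian frequencies.

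\end{document}
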